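\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Mb}{\overline{\mathcal M}}
\def\noin{\noindent}

\begin{document}

\title[Finiteness in cominuscule quantum $K$-theory]
{A short proof of finiteness in cominuscule quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14N35; Secondary 19E08, 14N15, 14M15}

\begin{abstract}
  Buch, Chaput, Mihalcea, and Perrin proved that a product of two
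  Schubert classes in the quantum $K$-theory of a cominuscule variety
  $X$ is a polynomial in $q$, whose degree is at most the least degree
  of a rational curve through two general points of $X$.  We give a
  short, type-uniform proof of this theorem and of its equivariant
  version.  Twisting maps $\bP^1 \to X$ by a cocharacter shows that
  the Gromov-Witten variety defined by a point and a Schubert variety
  is birational to one defined by a single Schubert variety.  This
  determines quantum multiplication by the torus-fixed points, and the
  theorem follows by linearity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to derive the finiteness of cominuscule
quantum $K$-theory, with the optimal bound on degrees, from a change
of coordinates on the space of rational curves.

Let $X = G/P$ be a cominuscule variety over $\C$.  The (small) {\em
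quantum $K$-theory ring\/} of Givental and Lee \cite{givental, lee} is
the module $\QK(X) = K(X)[[q]]$, with a product
\[
\cO_u \star \cO_v = \sum_{w,\,d \geq 0} N^{w,d}_{u,v}\, q^d\, \cO_w
\]
that deforms the usual product of Schubert structure sheaves.  Each
constant $N^{w,d}_{u,v}$ is an alternating sum of products of
$K$-theoretic Gromov-Witten invariants.  These invariants can be
non-zero in every degree, so the series can terminate only through
cancellation.  A maximal torus $T \subset G$ defines an equivariant
version $\QK_T(X)$ of this ring.  Write $d_X(2)$ for the least degree
of a rational curve that joins two general points of $X$.  We prove
the following result of Buch, Chaput, Mihalcea, and Perrin
\cite{bcmp:finiteness}.

\begin{thm1}\label{thm:main}
  If $X$ is cominuscule and $d > d_X(2)$, then all structure constants
  $N^{w,d}_{u,v}$ of $\QK(X)$ and of $\QK_T(X)$ are zero.
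\end{thm1}

Our argument also shows that the bound is attained, see
Remark~\ref{rmk:sharp}.

Finiteness was first established for Grassmannians of type A in
\cite{buch.mihalcea}.  The proof of Theorem~\ref{thm:main} in
\cite{bcmp:finiteness} obtains the cancellation from the rational
connectedness of certain varieties of reducible curves.  It relies on
the rationality of three-point Gromov-Witten varieties
\cite{chaput.perrin}, on the theorem of Graber, Harris, and Starr, and
on a case-by-case study of cominuscule spaces.  More precise
descriptions of the product were later obtained from the `quantum
equals classical' theorem \cite{bcmp:projected, bcmp:chevalley,
bcmp:positivity}.  Finiteness is now known for every $G/P$, by work of
Kato on semi-infinite flag manifolds \cite{kato:loop, kato:partial},
of Anderson, Chen, Tseng, and Iritani on zastava spaces and difference
equations \cite{acti}, and of Chow and Leung on the affine
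Grassmannian \cite{chow.leung}.  None of these results is used here.

Our proof has two steps.  Let $x = 1.P$, and let $\omega : \C^* \to T$
be the fundamental coweight that defines $P$.  We replace a map $f :
\bP^1 \to X$ satisfying $f(0) = x$ by its {\em twist\/} $t \mapsto
\omega(t).f(t)$.  For example, when $X = \bP^n$, the twist of $(f_0 :
t f_1 : \dots : t f_n)$ is $(f_0 : f_1 : \dots : f_n)$.  Twisting
turns the point condition at $0$ into an open condition, changes a
Schubert condition $\Omega$ at $\infty$ into another Schubert
condition $\Omega'$, and preserves the value at $1$.  It therefore
gives a birational map between two Gromov-Witten varieties.  Both have
rational singularities, so they define the same class in $K_T(X)$.
This holds in all degrees at once, and amounts to the identity
\begin{equation}\label{eqn:seidel}
  [\cO_x] \star [\cO_\Omega] = q^k\, [\cO_{\Omega'}] \,,
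\end{equation}
where $k \leq d_X(2)$ is the least degree of a rational curve from $x$
to $\Omega$.  The second step is that the classes of $T$-fixed points
span $K_T(X)$ over the fraction field of the representation ring of
$T$.  The bound on $k$ thus extends to all products.

Twisting by a loop of automorphisms is an idea of Seidel
\cite{seidel}.  The algebraic form used here goes back to Belkale
\cite{belkale}, who applied it to the cohomological Gromov-Witten
invariants of $G/P$; see also \cite{cmp}.  The identity
\eqref{eqn:seidel} is a known case of the $K$-theoretic Seidel
formula.  Buch, Chaput, and Perrin proved it from the quantum equals
classical theorem \cite{bcp:seidel} and made it equivariant in
\cite{bcp:rigidity}, and Ikeda, Kouno, and Naito \cite{ikn} deduced it
for all $G/P$ from Kato's results.  Localization has also been applied
to finiteness before: it reduces the question to line bundles in
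\cite{acti}, and it is combined with Seidel's construction in
\cite{chow.leung}.  What we add is that birational invariance alone
yields \eqref{eqn:seidel}, and that \eqref{eqn:seidel} implies
Theorem~\ref{thm:main}.  In particular, we never need to know the
images or the fibers of evaluation maps.

Section~\ref{sec:gwvar} lists the standard facts that we assume and
proves two general lemmas.  The twist is constructed in
section~\ref{sec:twist}, and section~\ref{sec:qk} contains the proofs
of \eqref{eqn:seidel} and Theorem~\ref{thm:main}.

\section{Singularities of Gromov-Witten varieties}\label{sec:gwvar}

Varieties are reduced schemes of finite type over $\C$, and may be
reducible.  A variety $Y$ has {\em rational singularities\/} if
$R\pi_* \cO_{\widetilde Y} = \cO_Y$ for one, or equivalently every,
resolution $\pi : \widetilde Y \to Y$.  Such varieties are
Cohen-Macaulay, and finite quotient singularities are rational
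\cite[Thm.~5.10, Prop.~5.15]{kollar.mori}.  By the K\"unneth formula
and flat base change, the property is preserved by products, passes
from the target of a smooth morphism to its source, and passes from
the source of a smooth surjective morphism to its target.

Let $X = G/P$, where $G$ is a simple algebraic group and $P$ is a
maximal parabolic subgroup, and let $T \subset P$ be a maximal torus.
Schubert varieties in $X$ have rational singularities
\cite[\S3.4]{brion.kumar}.  We write $K_T(X)$ for the Grothendieck
ring of $T$-equivariant vector bundles on $X$, which is also the
Grothendieck group of equivariant coherent sheaves.

\begin{lemma}\label{lem:birat}
  Let $p : Y \to X$ and $p' : Y' \to X$ be equivariant maps from
  projective $T$-varieties with rational singularities.  Suppose that
  $Y$ and $Y'$ contain $T$-stable dense open subsets that are
  equivariantly isomorphic over $X$.  Then $p_*[\cO_Y] =
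  p'_*[\cO_{Y'}]$ in $K_T(X)$.
\end{lemma}
\begin{proof}
  The closure in $Y \times_X Y'$ of the graph of the isomorphism has a
  $T$-equivariant resolution $\widetilde Y$
  \cite[Thm.~7.6.1]{villamayor}.  This is a resolution of both $Y$ and
  $Y'$, so each class is the pushforward of $[\cO_{\widetilde Y}]$ to
  $X$.
\end{proof}

Identify $H_2(X;\Z)$ with $\Z$, and let $c > 0$ be the degree of
$c_1(T_X)$ on a line.  For $d \geq 0$ let $M_d = \Mb_{0,3}(X,d)$ be
the Kontsevich space, with evaluation maps $\ev_1, \ev_2, \ev_3 : M_d
\to X$.  It is a projective $G$-variety of pure dimension $\dim X +
cd$ with finite quotient singularities, and the maps with irreducible
domain form a dense open subset $M_d^\circ$
\cite[Thms.~1--3]{fulton.pandharipande}.  We place the three marked
points at $0$, $\infty$, $1$, in this order.  This identifies
$M_d^\circ$ with the scheme of morphisms $\bP^1 \to X$ of degree $d$.
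For locally closed subvarieties $Z_1, Z_2 \subset X$ we define the
schemes
\[
M_d(Z_1,Z_2) = \ev_1^{-1}(Z_1) \cap \ev_2^{-1}(Z_2)
\quad\text{and}\quad
M_d^\circ(Z_1,Z_2) = M_d(Z_1,Z_2) \cap M_d^\circ \,.
\]

The next lemma is a transversality statement of a familiar kind, cf.\
\cite{kleiman}, \cite[Lemma~2]{brion}, and
\cite[\S\S2--3]{bcmp:finiteness}.  We give a direct proof.

\begin{lemma}\label{lem:gw}
  Let $B_1$ and $B_2$ be opposite Borel subgroups containing $T$.  For
  $i = 1,2$, let $C_i \subset X$ be a $B_i$-orbit with closure
  $\Omega_i$.  Set $Y = M_d(\Omega_1,\Omega_2)$, which may be
  empty.\smallskip

  \noin{\rm(a)} The scheme $Y$ is reduced, has rational singularities,
  and has pure dimension $cd + \dim \Omega_1 + \dim \Omega_2 - \dim
  X$.\smallskip

  \noin{\rm(b)} The open subset $M_d^\circ(C_1,C_2)$ is dense in
  $Y$.\smallskip

  \noin{\rm(c)} We have $[\cO_Y] = \ev_1^*[\cO_{\Omega_1}] \cdot
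  \ev_2^*[\cO_{\Omega_2}]$ as $T$-equivariant classes on $M_d$.
\end{lemma}
\begin{proof}
  Let $G$ act diagonally on $X^2$, and let $B_1 \times B_2$ act
  factorwise.  Set $H = G \times (B_1 \times B_2)$ and define
  \[
  \sigma : H \times X^2 \to X^2 \times X^2 \,, \qquad
  \sigma(g,b,z) = (g.z,\, b.z) \,.
  \]
  The Lie algebras satisfy $\fb_1 + \fb_2 = \fg$, so $\fb_1 \oplus
  \fb_2$ and the diagonal copy of $\fg$ span $\fg \oplus \fg$.  Hence
  the differential of $\sigma$ is surjective at each point $(1,1,z)$.
  As $\sigma$ is $H$-equivariant, it is smooth.  Put $Z = \Omega_1
  \times \Omega_2$ and $\ev = (\ev_1,\ev_2)$.  Since $\ev$ is
  $G$-equivariant and $Z$ is stable under $B_1 \times B_2$, the base
  change of $\sigma$ along $M_d \times Z \to X^2 \times X^2$ is the
  map
  \[
  \mu : H \times Y \to M_d \times Z \,, \qquad
  \mu(g,b,m) = (g.m,\, b.\ev(m)) \,.
  \]
  Thus $\mu$ is smooth of relative dimension $\dim H - 2 \dim X$.  Its
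  target has rational singularities, and (a) follows.  Because $\mu$
  is open, the inverse image of the dense subset $M_d^\circ \times C_1
  \times C_2$ is dense.  This inverse image is $H \times
  M_d^\circ(C_1,C_2)$, which proves (b).

  The diagonal of $X^2 \times X^2$ is locally defined by $2 \dim X$
  equations.  On the Cohen-Macaulay variety $M_d \times Z$ these
  equations cut out a copy of $Y$, which has codimension $2 \dim X$ by
  (a).  They therefore form a regular sequence, so
  $\Tor_i^{X^2}(\cO_{M_d}, \cO_Z) = 0$ for $i > 0$.  This gives
  $\ev^*[\cO_Z] = [\cO_Y]$, which is (c).
\end{proof}

\section{Twisting curves in cominuscule spaces}\label{sec:twist}

From now on $G$ is of adjoint type.  Choose a Borel subgroup $B$ with
$T \subset B \subset P$, let $B^-$ be the opposite Borel subgroup, and
set $x = 1.P$.  Let $\alpha$ be the simple root that defines $P$, and
let $n(\beta)$ denote the coefficient of $\alpha$ in a root $\beta$.
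We assume that $X$ is {\em cominuscule}, which means that
\[
n(\beta) \in \{-1,0,1\} \quad \text{for all roots $\beta$.}
\]
Since $G$ is adjoint, there is a cocharacter $\omega : \C^* \to T$
such that $\beta(\omega(t)) = t^{n(\beta)}$ for all $\beta$.  Let
$w_P$ be the longest element in the Weyl group of $P$, and set $B' =
w_P B w_P^{-1}$.  The element $w_P$ preserves the function $n$, and it
exchanges the positive and the negative roots with $n(\beta) = 0$.
The roots of $B'$ are therefore the roots with $n(\beta) = 1$ together
with the negative roots with $n(\beta) = 0$.

We will use the usual affine charts of $X$, see \cite[14.4,
14.12]{borel}.  Let $y = w.x$ be a $T$-fixed point, with $w$ in the
Weyl group, and let $R_y = \{ w\beta \mid n(\beta) = -1 \}$ be the set
of weights of $T_y X$.  The product of the root subgroups indexed by
$R_y$, applied to $y$, is a $T$-stable open neighborhood $V_y$ of $y$.
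It is an affine space with coordinates $z_\beta$, $\beta \in R_y$, and
$z_\beta(h.p) = \beta(h)\, z_\beta(p)$ for $h \in T$ and $p \in V_y$.
For every Borel subgroup $B_1 \supset T$ we have
\begin{equation}\label{eqn:cell}
  B_1.y = \{ p \in V_y \mid z_\beta(p) = 0 \text{ whenever $\beta \in
  R_y$ is not a root of $B_1$} \} \,.
\end{equation}
In particular, $V_x$ is an orbit of the Borel subgroup opposite to
$B'$.  So Lemma~\ref{lem:gw} applies both to the pair $(\{x\}, B^-.y)$
and to the pair $(V_x, B'.y)$.

\begin{prop}\label{prop:twist}
  Let $y \in X$ be a $T$-fixed point, set $\Omega = \overline{B^-.y}$
  and $\Omega' = \overline{B'.y}$, and let $k$ be the least degree for
  which $M_k(x,\Omega) \neq \emptyset$.  For each $e \geq 0$ there is
  a $T$-equivariant isomorphism
  \[
  M^\circ_{k+e}(x,\, B^-.y) \,\cong\, M^\circ_e(V_x,\, B'.y)
  \]
  that commutes with $\ev_3$.
\end{prop}
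\begin{proof}
  Set $A = \coprod_{d \geq 0} M_d^\circ(x, B^-.y)$ and $A' =
  \coprod_{e \geq 0} M_e^\circ(V_x, B'.y)$, and let $S$ be any
  variety.  A morphism $S \to A$ is the same as a morphism $S \times
  \C^* \to X$ that extends across $S \times \{0\}$ with value $x$, and
  across $S \times \{\infty\}$ with values in $B^-.y$.  Morphisms $S
  \to A'$ have the same description, with $V_x$ and $B'.y$ in place of
  $x$ and $B^-.y$.  Consider the bijection $f \mapsto g$ on the set of
  all morphisms $S \times \C^* \to X$ defined by
  \[
  g(s,t) = \omega(t).f(s,t) \,.
  \]
  The charts $V_x$ and $V_y$ are $T$-stable, so each has the same
  inverse image under $f$ as under $g$.  On this inverse image the
  coordinates $f_\beta = z_\beta \circ f$ and $g_\beta = z_\beta \circ
  g$ are related by
  \[
  g_\beta = t^{n(\beta)} f_\beta \,.
  \]

  At $t = 0$ we use the chart $V_x$, where $n(\beta) = -1$ for all
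  coordinates.  The function $f_\beta$ is regular and vanishes along
  $t = 0$ exactly when $g_\beta = f_\beta/t$ is regular there.  So $f$
  extends with value $x$ if and only if $g$ extends with values in
  $V_x$.

  At $t = \infty$ we use the chart $V_y$ and the parameter $\tau =
  1/t$.  By \eqref{eqn:cell}, the map $f$ extends with values in
  $B^-.y$ exactly when each $f_\beta$ is a regular multiple of
  $\tau^{\epsilon(\beta)}$ near $\tau = 0$, where $\epsilon(\beta)$ is
  $0$ for the roots of $B^-$ and $1$ for all other roots.  The
  condition for $g$ to extend with values in $B'.y$ is given in the
  same way by exponents $\epsilon'(\beta)$.  These exponents are as
  follows.
  \[
  \begin{array}{c|cccc}
    & \ n(\beta) = 1\ & \ n(\beta) = 0,\ \beta > 0\ &
    \ n(\beta) = 0,\ \beta < 0\ & \ n(\beta) = -1 \\ \hline
    \epsilon(\beta)  & 1 & 1 & 0 & 0 \\
    \epsilon'(\beta) & 0 & 1 & 0 & 1
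  \end{array}
  \]
  In every column we have $\epsilon'(\beta) = \epsilon(\beta) -
  n(\beta)$.  Since $g_\beta = \tau^{-n(\beta)} f_\beta$, the two
  conditions are equivalent.

  We have obtained a bijection between morphisms $S \to A$ and
  morphisms $S \to A'$, natural in $S$.  Both $A$ and $A'$ are
  disjoint unions of varieties by Lemma~\ref{lem:gw}(a), so it defines
  an isomorphism $A \cong A'$.  This isomorphism is equivariant
  because $T$ is commutative, and it commutes with $\ev_3$ because
  $\omega(1) = 1$.

  Finally, suppose that a map of degree $d$ in $A$ corresponds to a
  map of degree $e$ in $A'$.  The dimensions of $A$ and $A'$ at these
  points agree, so Lemma~\ref{lem:gw}(a) gives
  \[
  cd + \dim \Omega - \dim X = ce + \dim \Omega' \,.
  \]
  Hence $d - e$ is a constant.  By Lemma~\ref{lem:gw}(b) the least
  degree occurring in $A$ is $k$, and the least degree occurring in
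  $A'$ is $0$, as $M_0(X,\Omega') \cong \Omega'$ is not empty.  The
  constant is therefore $k$.
\end{proof}

\section{Products in cominuscule quantum $K$-theory}\label{sec:qk}

The representation ring $\Lambda$ of $T$ is an integral domain.  The
Schubert classes $\cO_w = [\cO_{\overline{B^-w.x}}]$, one for each
$T$-fixed point $w.x$, are a basis of $K_T(X)$ over $\Lambda$.  Let
$\{\cO_w^\vee\}$ be the dual basis for the pairing $\chi(X, a \cdot
b)$.  The Gromov-Witten invariant $I_d(a_1,\dots,a_m) \in \Lambda$ is
the equivariant Euler characteristic of $\prod_i \ev_i^*(a_i)$ on
$\Mb_{0,m}(X,d)$, and the structure constants of $\QK_T(X) =
K_T(X)[[q]]$ are
\begin{equation}\label{eqn:const}
  N^{w,d}_{u,v} = \sum (-1)^r\,
  I_{d_0}(\cO_u, \cO_v, \cO_{\kappa_1}^\vee)
  \prod_{i=1}^r I_{d_i}(\cO_{\kappa_i}, \cO_{\kappa_{i+1}}^\vee) \,.
\end{equation}
Here $\kappa_{r+1} = w$, and the sum runs over all $r \geq 0$, all
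Schubert indices $\kappa_1, \dots, \kappa_r$, and all decompositions
$d = d_0 + \dots + d_r$ with $d_0 \geq 0$ and $d_1, \dots, d_r > 0$.
The constants of $\QK(X)$ are obtained by sending all characters of
$T$ to $1$.  The constants for a maximal torus in a finite cover of
$G$ are obtained by pulling back characters, so nothing was lost by
taking $G$ adjoint.

It is convenient to write \eqref{eqn:const} in terms of operators, as
in \cite{bcmp:chevalley}.  For $a, b \in K_T(X)$ we set
\[
a \odot b = \sum_{d \geq 0} q^d\, (\ev_3)_*(\ev_1^* a \cdot \ev_2^* b)
= \sum_{w,\, d \geq 0} I_d(a,b,\cO_w^\vee)\, q^d\, \cO_w \,,
\]
where the term of degree $d$ is computed on $M_d$.  Let $\Psi$ be the
$\Lambda[[q]]$-linear operator on $K_T(X)[[q]]$ given by $\Psi(a) = 1
\odot a$.  We have $M_0 = X$, and the string equation
\cite[\S4.4]{lee} states that $I_d(1,a,b) = I_d(a,b)$ for $d > 0$.
Hence
\[
(\Psi - 1)(\cO_\kappa) =
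\sum_{w,\, d > 0} I_d(\cO_\kappa, \cO_w^\vee)\, q^d\, \cO_w \,.
\]
Thus $\Psi$ has the inverse $\sum_{r \geq 0} (-1)^r (\Psi-1)^r$, and
\eqref{eqn:const} says precisely that
\begin{equation}\label{eqn:product}
  a \star b = \Psi^{-1}(a \odot b) \,.
\end{equation}
Notice that this description of the product does not involve the
choice of $B$ or of the base point $x$.

\begin{prop}\label{prop:seidel}
  With $\Omega$, $\Omega'$, and $k$ as in
  Proposition~\ref{prop:twist}, the identity $[\cO_x] \star
  [\cO_\Omega] = q^k\, [\cO_{\Omega'}]$ holds in $\QK_T(X)$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:gw}(a,b) and Proposition~\ref{prop:twist}, we may
  apply Lemma~\ref{lem:birat} to the varieties $M_{k+e}(x,\Omega)$ and
  $M_e(X,\Omega')$, both mapped to $X$ by $\ev_3$.  Since
  $M_d(x,\Omega)$ is empty for $d < k$, Lemma~\ref{lem:gw}(c) then
  gives
  \[
  \begin{split}
    [\cO_x] \odot [\cO_\Omega]
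    &= \sum_{e \geq 0} q^{k+e}\, (\ev_3)_* [\cO_{M_{k+e}(x,\Omega)}] \\
    &= \sum_{e \geq 0} q^{k+e}\, (\ev_3)_* [\cO_{M_e(X,\Omega')}]
    \,=\, q^k\, \Psi([\cO_{\Omega'}]) \,.
  \end{split}
  \]
  Now apply $\Psi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  It suffices to treat $\QK_T(X)$.  Fix $d > d_X(2)$, and let
  $N_d(a,b) \in K_T(X)$ be the coefficient of $q^d$ in $a \star b$.
  This is a $\Lambda$-bilinear function of $a, b \in K_T(X)$, and we
  must show that it is zero.

  The map $(\ev_1,\ev_2) : M_{d_X(2)} \to X^2$ is dominant and proper,
  hence surjective.  The exponent in Proposition~\ref{prop:seidel}
  therefore satisfies $k \leq d_X(2)$.  Since the classes
  $[\cO_\Omega]$ in that proposition run through a basis of $K_T(X)$,
  we obtain $N_d([\cO_x], b) = 0$ for all $b$.  Replacing $B$ and $P$
  by their conjugates under the Weyl group shows that $N_d([\cO_y], b)
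  = 0$ for every $T$-fixed point $y$.

  The class $[\cO_y]$ restricts to $\prod_{\beta \in R_y} (1 -
  e^{-\beta}) \neq 0$ at $y$, and to zero at all other fixed points.
  These classes are thus linearly independent over $\Lambda$, and
  their number is the rank of $K_T(X)$.  Given $a \in K_T(X)$, we can
  therefore find $\lambda \neq 0$ in $\Lambda$ such that $\lambda a$
  is a $\Lambda$-linear combination of them.  Then $\lambda\, N_d(a,b)
  = 0$, and since $K_T(X)$ is torsion free we conclude that $N_d(a,b)
  = 0$.
\end{proof}

\begin{remark}\label{rmk:sharp}
  Let $y$ be the $B^-$-fixed point of $X$, so that $\Omega = \{y\}$.
  The $G$-orbit of $(x,y)$ is dense in $X^2$, which forces $k =
  d_X(2)$.  By Proposition~\ref{prop:seidel}, the square of the class
  of a point in $\QK(X)$ is $q^{d_X(2)}\, [\cO_{\Omega'}]$.  This
  recovers \cite[Cor.~7.1]{bcmp:projected} and shows that the bound in
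  Theorem~\ref{thm:main} cannot be lowered.
\end{remark}

\end{document}
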